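\documentclass[reqno]{amsart}

\usepackage{amsmath, amsfonts, amssymb, hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\leqF}{\leq_F}
\newcommand{\leqev}{\leq_{\mathrm{ev}}}
\newcommand{\des}{\mathrm{Des}}
\newcommand{\QSym}{\mathrm{QSym}}
\newcommand{\fil}{\mathrm{fill}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title[Stable positivity among $P$-partition generating functions]{Stable positivity among $P$-partition generating functions: characterization and undecidability}
\author{Claude}
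\date{Autonomous unpublished manuscript}

\begin{abstract}
Labeled posets are ordered by positivity of the difference of their $(P,\om)$-partition enumerators in the fundamental basis. For arbitrary labeled posets $P$ and $Q$, we give a necessary and sufficient condition for $N$ disjoint copies of $P$ to lie below $N$ disjoint copies of $Q$, up to an error of $o(N)$ elements. In contrast, we prove that no algorithm decides whether this inequality holds without error for some $N$, or whether $P$ lies below $Q$ after a common poset is added to both. The necessary and sufficient condition is also undecidable. Along the way we show that every positivity question in the fundamental basis is an instance of the order on naturally labeled posets.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

A long-standing problem about symmetric functions is to recognize when a difference of two skew Schur functions is Schur-positive; see \cite{LPP07,McN14} and the references there. Lesnevich and McNamara \cite{LeMc22} proposed a quasisymmetric counterpart. Skew shapes give way to labeled posets $P$, skew Schur functions to the $(P,\om)$-partition enumerators $K_P$, and the Schur basis to Gessel's fundamental basis $F_\alpha$. One writes $P\leqF Q$ when $K_Q-K_P$ is $F$-positive. Lam and Pylyavskyy \cite{LaPy08} had earlier found a family of such inequalities for products of enumerators. The aim set out in \cite{LeMc22} is to describe the whole order. That paper obtains necessary conditions, sufficient conditions, and a complete answer for two classes of naturally labeled posets built around a single chain.

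Our starting point is the fact that disjoint union respects this order. Thus $P\leqF Q$ implies $NP\leqF NQ$, where $NP$ consists of $N$ disjoint copies of $P$, and it implies $P+R\leqF Q+R$ for every $R$. Passing to large powers, or allowing such a \emph{catalyst} $R$, is a standard way to turn an intractable comparison into one governed by inequalities between characters. The prototype is P\'olya's theorem on positive forms. Fritz \cite{Fri20} developed a general theory, and used it to give an almost sharp criterion for representations of $\mathrm{SU}(n)$ \cite{Fri22}. One may hope that the $F$-positivity order simplifies in the same way. We show that it does if a small error is tolerated, and that without the error no effective criterion exists.

On the positive side, quasisymmetric functions can be evaluated at \emph{signed words}, the finite oriented paintboxes of Gnedin and Olshanski \cite{GnOl06}. Theorem~\ref{thm:asymptotic} says that, for all labeled posets $P$ and $Q$ of the same size,
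\[
K_P(w)\leq K_Q(w)\text{ for all signed words }w
\quad\Longleftrightarrow\quad
NP\leqF NQ\text{ up to $o(N)$ elements.}
\]
The first open problem of \cite{LeMc22} asks for necessary conditions that use more than containment of supports. The inequalities on the left are such conditions, and asymptotically they are a complete set.

On the negative side, Theorem~\ref{thm:undecidable} says that no algorithm decides whether $NP\leqF NQ$ for some $N$, or whether $P+R\leqF Q+R$ for some $R$. In particular, the least such $N$ is not bounded by any computable function of $|P|$. The inequalities on signed words are undecidable as well.

We do not obtain a combinatorial criterion for $\leqF$ itself, and our third result explains the difficulty. Theorem~\ref{thm:universal} says that every homogeneous quasisymmetric function with integer coefficients, once placed inside a suitable ordinal sum, equals $K_Q-K_P$ for two naturally labeled posets. A criterion for $\leqF$ would therefore be a criterion for the $F$-positivity of arbitrary quasisymmetric functions.

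The closest earlier undecidability results concern pointwise nonnegativity of general linear combinations. Hatami and Norin \cite{HaNo11} treated graph homomorphism densities. Acevedo, Blekherman, Debus and Riener \cite{ABDR23} adapted their method to symmetric functions in several alphabets, and Debus and Schabert \cite{DeSc26b} settled the case of one alphabet. Our argument for signed words follows that line. The arguments for powers and catalysts are different: they encode a tiling of the plane in a single infinite word, in the spirit of finitely forcible graph limits \cite{CKM18}.

After preliminaries in Section~\ref{sec:prelim}, we realize arbitrary differences in Section~\ref{sec:universal}. Section~\ref{sec:tools} develops two tools for counting linear extensions of large disjoint unions by descent set. We use them in Section~\ref{sec:asymptotic} for the necessary and sufficient condition, and in Section~\ref{sec:catalyst} to construct catalysts. Section~\ref{sec:undecidable} proves undecidability, and Section~\ref{sec:open} lists open problems.

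\section{Preliminaries}\label{sec:prelim}

\subsection{Labeled posets}

A \emph{labeled poset} is a finite poset $P$ with an injective labeling $\om$ by integers, which we leave out of the notation. A cover relation $a\prec b$ is a \emph{weak edge} if $\om(a)<\om(b)$ and a \emph{strict edge} otherwise. If every edge is weak, $P$ is \emph{naturally labeled}. The enumerator $K_P$ is the sum of $\prod_{a\in P}x_{g(a)}$ over all order-preserving maps $g$ from $P$ to the positive integers that increase strictly along strict edges. It depends on $\om$ only through the set of strict edges.

Let $\beta_P(D)$ be the number of linear extensions of $P$, read as sequences of labels, with descent set $D$. By \cite{Ges84,Sta72}, if $|P|=n$ then
\begin{equation}\label{equ:expansion}
K_P=\sum_{D\subseteq[n-1]}\beta_P(D)\,F_{D,n},
\end{equation}
where $F_{D,n}$ is the enumerator of a labeled chain with descent set $D$. These functions, also indexed by compositions, form a basis of the degree $n$ part $\QSym_n$ of the algebra $\QSym$ of quasisymmetric functions over $\R$. A function is \emph{$F$-positive} if its coefficients in this basis are nonnegative.

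The disjoint union satisfies $K_{P+Q}=K_PK_Q$, however the labels of $P$ and $Q$ are interleaved. We will use this freedom often. We write $A_k$ for the $k$-element antichain, so $K_{A_k}=F_1^k$. In the ordinal sum $P\oplus Q$, all labels of $P$ are taken to be smaller than all labels of $Q$.

\subsection{Signed words}

\begin{definition}
A \emph{signed word} $w$ is a finite sequence of letters $1,\dots,k$, where letter $i$ has a weight $x_i>0$ and is either positive or negative. It is \emph{normalized} if $\sum x_i=1$. A \emph{$w$-partition} of $P$ is an order-preserving map $g:P\to[k]$ such that, whenever $a<_Pb$ and $g(a)=g(b)$, we have $\om(a)<\om(b)$ if that letter is positive and $\om(a)>\om(b)$ if it is negative. We set
\[
K_P(w)=\sum_g\prod_{a\in P}x_{g(a)},
\]
summed over all $w$-partitions.
\end{definition}

List the fibers of a $w$-partition in order, each sorted by increasing or decreasing label according to its sign. The result is the unique linear extension for which $g$ is a $w$-partition of the corresponding chain. So \eqref{equ:expansion} remains true after evaluation at $w$, and evaluation extends to a linear map $f\mapsto f(w)$ on $\QSym$. Considering disjoint unions shows that this map is multiplicative. It is nonnegative on each $F_{D,n}$, and positive when $w$ has at least $n$ letters.

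Gnedin and Olshanski, building on work of Jacka and Warren, showed that there is essentially no other homomorphism of this kind.

\begin{theorem}[{\cite[Secs.~5--7]{GnOl06}}]\label{thm:GO}
Every algebra homomorphism $\QSym\to\R$ that sends $F_1$ to $1$ and is nonnegative on the fundamental basis is a pointwise limit of evaluations at normalized signed words.
\end{theorem}

\subsection{Relaxations of the order}

For $|P|=|Q|$, write $P\leqev Q$ if $K_P(w)\leq K_Q(w)$ for every signed word $w$.

Suppose that $h\cdot(K_Q-K_P)$ is $F$-positive for some $F$-positive $h\neq0$. Then $P\leqev Q$, because $h(w)>0$ when $w$ has enough letters, and we may append letters of arbitrarily small weight to any word. Taking $h=K_R$ or $h=\sum_iK_P^iK_Q^{N-1-i}$, we obtain
\begin{align*}
P\leqF Q&\ \Longrightarrow\ P+R\leqF Q+R\text{ for some }R\ \Longrightarrow\ P\leqev Q,\\
P\leqF Q&\ \Longrightarrow\ NP\leqF NQ\text{ for some }N\geq1\ \Longrightarrow\ P\leqev Q.
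\end{align*}

Familiar necessary conditions from \cite{LeMc22} are limiting cases of $P\leqev Q$. Words with many letters of equal weight compare the numbers of linear extensions. Letting the first few weights of a positive word tend to infinity gives dominance of jump sequences.

\section{Arbitrary differences}\label{sec:universal}

A \emph{frame} is a pair $(C,C')$ of labeled posets such that $C$ has a greatest element and $C'$ has a least element. For $n\geq1$, a frame defines a linear map $\Phi$ on $\QSym_n$ by
\[
\Phi(K_S)=K_{C\oplus S\oplus C'}.
\]
This is well defined by \eqref{equ:expansion}, since a linear extension of $C\oplus S\oplus C'$ is a concatenation of three linear extensions, joined by ascents.

\begin{theorem}\label{thm:universal}
Given $f\in\QSym_n$ with integer coefficients, one can construct a frame and naturally labeled posets $P$ and $Q$, whose chains have at most four elements, such that
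\[
K_Q-K_P=\Phi(f).
\]
\end{theorem}

We first check that the frame does not affect positivity.

\begin{proposition}\label{pro:frame}
For any frame and any nonzero $f\in\QSym_n$, the following hold.
\begin{enumerate}
\item $\Phi(f)$ is $F$-positive if and only if $f$ is.
\item $\Phi(f)$ is nonnegative on all signed words if and only if $f$ is.
\item If $h\,\Phi(f)$ is $F$-positive for some $F$-positive $h\neq0$, then $h'f$ is $F$-positive for some $F$-positive $h'\neq0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The nonzero coefficients of $\Phi(f)$ are exactly the products of a nonzero coefficient of $K_C$, one of $f$, and one of $K_{C'}$. This gives (a).

Fix $w$-partitions of $C$ and $C'$ that send the top of $C$ to $i$ and the bottom of $C'$ to $j$. Their extensions to $S$ are the partitions for the subword $i,\dots,j$, with an end letter deleted if it is negative. So $\Phi(f)(w)$ is a nonnegative combination of values of $f$, which is one direction of (b).

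Let $k$ and $k'$ be the least numbers of negative letters that admit a partition of $C$ and of $C'$, respectively. Form $\widetilde w$ from $w$ by putting $k$ negative letters in front and $k'$ behind, all of weight $y$. For any labeled poset $T$, the value $K_T(\widetilde w)$ is a polynomial in $y$ whose coefficients are sums of terms $K_{T'}(w)$ with $T'\subseteq T$. Hence passing from $w$ to $\widetilde w$ defines a homomorphism $\QSym\to\QSym[y]$ that preserves $F$-positivity of coefficients.

In a $\widetilde w$-partition of $C\oplus S\oplus C'$, the top of $C$ lies in letter $k$ or later, and it cannot share a negative letter with an element of $S$. So $S$ avoids the first $k$ letters, and likewise the last $k'$. The leading coefficient of the image of $\Phi(f)$ is therefore a positive multiple of $f$. Letting $y\to\infty$ completes (b). Since $\QSym$ is a domain, leading coefficients multiply, and (c) holds with $h'$ the leading coefficient of the image of $h$.
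\end{proof}

The next lemma is an instance of F\'eray's cyclic inclusion-exclusion \cite{Fer15}. We include the short proof.

\begin{lemma}\label{lem:span}
Every $f\in\QSym_n$ with integer coefficients can be written effectively as $\sum_{i=1}^r\eps_iK_{R_i}$, where $\eps_i=\pm1$ and each $R_i$ is naturally labeled by $[n]$ and has no three-element chain.
\end{lemma}

\begin{proof}
Use square brackets for indicator functions. In the definition of $F_{D,n}$, replace each $[g_i<g_{i+1}]$ by $1-[g_{i+1}\leq g_i]$ and expand. This writes $F_{D,n}$ as a signed sum of enumerators of naturally labeled posets. If one of these has covers $a\prec b\prec c$, apply
\[
[g_a\leq g_b\leq g_c]=[g_a\leq g_c]\bigl([g_a\leq g_b]+[g_b\leq g_c]-1\bigr).
\]
Removing cover relations from a partial order leaves a partial order, so each of the three terms comes from a poset with fewer relations. Now use induction.
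\end{proof}

To combine many posets into two, we use relations that can be violated only one group at a time.

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Write $f$ as in Lemma~\ref{lem:span}, adding a cancelling pair if necessary so that $r\geq2$. Let $X=R_1+\dots+R_r$. For $i\in[r]$, define an order-preserving map $\lambda_i:X\to[n+1]$ by sending $R_i$ to $n+1$ and every other element to its label.

A \emph{slot} is a pair $s=(i,E)$ with $i\in[r]$ and $E\subseteq[n+1]$. For each slot, adjoin to $X$ new minimal elements $y_s^0,\dots,y_s^{n+1}$ and new maximal elements $z_s^0,\dots,z_s^{n+1}$. The \emph{base poset} is generated by the relations of $X$ together with
\begin{align*}
y_s^{k-1}<x<z_s^k\quad&\text{if $s=(i,E)$ and $\lambda_i(x)=k$},\\
y_s^k<z_{s'}^l\quad&\text{for all $k,l$ and all $s\neq s'$}.
\end{align*}
The relations $y_s^k<z_s^k$ are called \emph{optional}.

Of the two sets $E$ and $E\cup\{0\}$, let $E^{+1}$ be the one whose size has the parity of $n$, and let $E^{-1}$ be the other. Obtain $Q$ from the base poset by imposing, in each slot $(i,E)$, the optional relations with $k\notin E^{\eps_i}$. Obtain $P$ in the same way using $E^{-\eps_i}$. Label all three posets naturally. A chain contains at most one $y$, two elements of $X$ and one $z$.

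For an order-preserving map $g$ on the base poset, let
\[
V_s=\{k:g(z_s^k)<g(y_s^k)\}.
\]
At most one $V_s$ is nonempty. Indeed, $k\in V_s$ and $l\in V_{s'}$ with $s\neq s'$ would give
\[
g(z_s^k)<g(y_s^k)\leq g(z_{s'}^l)<g(y_{s'}^l)\leq g(z_s^k).
\]
For $V\neq\emptyset$, let $G_{i,V}$ be the generating function of the maps with $V_{(i,E)}=V$. It does not depend on $E$, because slots with the same $i$ are interchanged by automorphisms of the base poset. Maps with every $V_s$ empty contribute to both $K_P$ and $K_Q$. So, with $\Omega=\{0,\dots,n+1\}$, inclusion-exclusion gives
\[
K_Q-K_P=\sum_i\eps_i\sum_{E'\subseteq\Omega}(-1)^{|\Omega\setminus E'|}\sum_{\emptyset\neq V\subseteq E'}G_{i,V}=\sum_i\eps_iG_{i,\Omega}.
\]

If $V_s=\Omega$ for $s=(i,E)$, then the values of $g$ are ordered as follows:
\begin{multline*}
\{\text{the other $y$'s}\}\leq z_s^0<y_s^0\leq\lambda_i^{-1}(1)\leq z_s^1<y_s^1\leq\cdots\\
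\cdots\leq\lambda_i^{-1}(n)\leq z_s^n<y_s^n\leq R_i\leq z_s^{n+1}<y_s^{n+1}\leq\{\text{the other $z$'s}\}.
\end{multline*}
Conversely, these inequalities imply every relation of the base poset except those within $R_i$. Let $J$ be the two-element chain with a strict edge, and let $m=(n+2)(2^{n+1}r-1)$. Then $G_{i,\Omega}=\Phi(K_{R_i})$ for the frame
\[
C=A_m\oplus J\oplus(A_{r-1}\oplus J)^{\oplus n},\qquad C'=J\oplus A_m,
\]
which does not depend on $i$.
\end{proof}

\begin{example}\label{exa:square}
In $f=F_1^4+4(F_2-F_{11})^2$, the coefficient of $F_{13}$ is $3-4=-1$, yet $f(w)\geq1$ for every normalized $w$. The resulting posets satisfy $P\leqev Q$ but not $P\leqF Q$. Theorem~\ref{thm:catalyst} will show that $P+R\leqF Q+R$ for some $R$. So common components cannot be cancelled in the $F$-positivity order.
\end{example}

\section{Descent sets of large disjoint unions}\label{sec:tools}

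The descent sets we must handle can change direction an unbounded number of times. The two lemmas of this section let us replace them by signed words of bounded length.

\subsection{Cutting a descent set into pieces}

Fix $D\subseteq[L-1]$. A position $i$ with $1<i<L$ is a \emph{peak} if $i-1\notin D$ and $i\in D$, and a \emph{valley} if $i-1\in D$ and $i\notin D$. A \emph{run} is a maximal interval of $[L]$ containing no peak or valley. A run with at least two positions is either ascending or descending.

A \emph{filling} of a set $Y\subseteq[L]$ is an assignment of distinct labels to $Y$ such that, whenever $i,i+1\in Y$, the label drops from $i$ to $i+1$ exactly when $i\in D$. Let $\fil(Y)$ be the number of fillings that use a given set of $|Y|$ labels.

\begin{lemma}\label{lem:pieces}
For $0<\delta\leq1/10$ there is $\gamma>0$ with the following property. If $L$ is large, then for every $D\subseteq[L-1]$ there are disjoint intervals in $[L]$, called \emph{pieces} and grouped into \emph{blocks}, such that:
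\begin{enumerate}
\item every piece has at least $\gamma L$ positions, and at most $8\delta L$ positions lie in no piece;
\item every position adjacent to a piece, called a \emph{cut}, is a peak or a valley and lies in no piece;
\item every block is either a single run or \emph{mixed}. A mixed block is a sequence of pieces separated by single peaks, in which each piece has at most $8\delta$ times the total size of the pieces in the block.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tau_j=\delta^{2j}L$. For some $j$ with $0\leq j<\lceil\delta^{-2}\rceil$, the runs with lengths in $(\tau_{j+1},\tau_j]$ cover at most $\delta^2L$ positions. Make every run longer than $\tau_{j+1}$ a block. There are at most $L/\tau_j+\delta^2L/\tau_{j+1}=2L/\tau_j$ such runs. Deleting them and their adjacent positions leaves at most $3L/\tau_j$ intervals. Discard those shorter than $\delta\tau_j$, at a cost of at most $3\delta L$ positions.

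Consider a remaining interval, of length $m$. Its runs have length at most $\delta m$, so at most $2\delta m+1$ consecutive positions in it avoid the peaks. Work from the left. As long as at least $4\delta m$ positions remain, take as the next piece the shortest initial segment that has length at least $\delta m$ and is followed by a peak, and then skip that peak.

For large $L$, these pieces have length at most $4\delta m$ and together cover at least $m/2$ positions, so they form a mixed block. This step leaves out at most $4\delta L$ positions in all, apart from a bounded number of cuts. Every piece has length at least $\tau_{j+1}$, so we can take $\gamma=\delta^{2\lceil\delta^{-2}\rceil}$.
\end{proof}

\subsection{Ties}

Let $S$ be an $m$-element poset partitioned into \emph{clusters} of at most $\ell$ elements, with no relations between different clusters. Write $e(S)$ for its number of linear extensions. The number of \emph{ties} of a map $g$ on $S$ is $\sum_Z(|Z|-|g(Z)|)$, summed over the clusters $Z$.

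\begin{lemma}\label{lem:ties}
Let $m=m_1+\dots+m_k$ with $0\leq m_i\leq\eta m$, where $\eta\leq1/(4\ell)$. Let $W_j$ be the number of order-preserving maps $S\to[k]$ with fiber sizes $m_1,\dots,m_k$ and exactly $j$ ties. Then, for a constant $c$ depending only on $\ell$,
\[
W_0\geq e^{-c\eta m}\frac{e(S)}{m_1!\cdots m_k!}
\qquad\text{and}\qquad
\sum_j2^jW_j\leq e^{c\eta m}\frac{e(S)}{m_1!\cdots m_k!}.
\]
In particular, $\sum_jW_j\leq e^{2c\eta m}W_0$.
\end{lemma}

\begin{proof}
Let $N_j$ count all maps with these fiber sizes and $j$ ties, whether order-preserving or not. We use a switching argument.

Given such a map $g$ with $j\geq1$, choose an element $u$ that shares its value with another member of its cluster. There are at least $j$ choices. Then choose $v$ so that $g(v)$ is not taken on the cluster of $u$, and $g(u)$ is not taken on the cluster of $v$. There are at least $m-2\ell\eta m\geq m/2$ choices. Exchanging the values of $u$ and $v$ removes one or two ties. In the new map, the value of $v$ is taken on the cluster of $u$, so each new map arises at most $\ell\eta m^2$ times.

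Hence $jN_j\leq\lambda(N_{j-1}+N_{j-2})$, where $\lambda=2\ell\eta m$. The coefficients of $\exp(\lambda(x+x^2/2))$ satisfy this recursion with equality, so
\begin{equation}\label{equ:switch}
\sum_jN_jx^j\leq N_0\exp\bigl(\lambda(x+x^2/2)\bigr)\qquad(x\geq0).
\end{equation}

Now permute the values of a map at random within each cluster. On a cluster $Z$ without ties, the result is order-preserving with probability $e(Z)/|Z|!$. On any other cluster, the probability is at most $1\leq\ell!\,e(Z)/|Z|!$. Put $\rho=\prod_Ze(Z)/|Z|!=e(S)/m!$. Then $W_0=\rho N_0$ and $W_j\leq\rho\,(\ell!)^jN_j$. Since $\sum_jN_j=m!/\prod m_i!$, the two bounds follow from \eqref{equ:switch} with $x=1$ and $x=2\cdot\ell!$.
\end{proof}

\section{A condition that is both necessary and sufficient}\label{sec:asymptotic}

Let $B$ be the disjoint union of a weak edge and a strict edge, so $K_B=F_2F_{11}$. Since $F_2+F_{11}=F_1^2$, we have $K_B(w)\leq1/4$ for every normalized $w$.

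\begin{theorem}\label{thm:asymptotic}
For labeled posets $P$ and $Q$ with $n$ elements each, the following are equivalent:
\begin{enumerate}
\renewcommand{\theenumi}{\arabic{enumi}}
\item $P\leqev Q$;
\item for every $\eps>0$ and all sufficiently large $N$, with $M=\lceil\eps N\rceil$,
\[
NP+M(P+B)\ \leqF\ NQ+A_{(n+4)M}.
\]
\end{enumerate}
\end{theorem}

We begin with the analogous statement for polynomials, which we prove by the method of types (see \cite[Chs.~11--12]{CoTh06}).

\begin{lemma}\label{lem:polynomials}
Let $f$ and $g$ be homogeneous polynomials of degree $n$ in $x_1,\dots,x_k$ with nonnegative integer coefficients, and let $p=x_1+\dots+x_k$. Suppose that $f\leq g$ and $f\leq\kappa p^n$ on the positive orthant. Then there is a constant $c$ such that, whenever $N\geq0$ and $N'\geq N+c$,
\[
f^{N'}\leq(N')^c\,\kappa^{N'-N}g^Np^{n(N'-N)}
\]
coefficientwise.
\end{lemma}

\begin{proof}
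For a nonnegative real vector $\mu$ with sum $|\mu|$, put $H(\mu)=\sum\mu_i\log(|\mu|/\mu_i)$. Then $H(t\mu)=tH(\mu)$. For vectors of bounded length and sum $O(N')$, a bounded change in the entries changes $H$ by $O(\log N')$. For integer vectors of this kind, $H$ is within $O(\log N')$ of the logarithm of the multinomial coefficient.

Let $a>0$ be the coefficient of $x^{\bb}$ in $f^{N'}$. Then
\[
a\leq\inf_{x>0}\kappa^{N'}p^{nN'}/x^{\bb}=\kappa^{N'}e^{H(\bb)},
\]
and also $a\leq\inf_{x>0}g^{N'}/x^{\bb}$. Write $g=x^{\alpha_1}+\dots+x^{\alpha_q}$, allowing repetitions. By convex duality, the last infimum is the maximum of $e^{H(\mu)}$ over all $\mu\geq0$ with $|\mu|=N'$ and $\sum\mu_i\alpha_i=\bb$. Choose a maximizing $\mu$.

Let $t=N/N'$. If $N'\geq N+q$, we can choose integers $m_i$ with sum $N$ and $\lfloor t\mu_i\rfloor\leq m_i\leq\lfloor\mu_i\rfloor$. Then $|m_i-t\mu_i|\leq q$, and the vector $\bb-\sum m_i\alpha_i$ is nonnegative and within $O(1)$ of $(1-t)\bb$. Use the term $x^{\alpha_i}$ exactly $m_i$ times in $g^N$. This shows that the coefficient of $x^{\bb}$ in $g^Np^{n(N'-N)}$ is at least
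\[
(N')^{-O(1)}e^{tH(\mu)+(1-t)H(\bb)}\geq(N')^{-O(1)}\,a\,\kappa^{-(N'-N)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asymptotic}]
\textbf{(2)$\Rightarrow$(1).} Evaluate at a normalized word $w$ with at least $n+4$ letters, take $N$th roots, and let $N\to\infty$. We get $K_P(w)^{1+\eps}K_B(w)^\eps\leq K_Q(w)$, with all factors positive. Let $\eps\to0$. Shorter words follow by continuity.

\textbf{(1)$\Rightarrow$(2).} Call the posets on the left and right $S$ and $T$, and let $L$ be their common size. Take a small $\delta>0$, fix $D\subseteq[L-1]$, and apply Lemma~\ref{lem:pieces}. Let the pieces be $I_1,\dots,I_k$ from left to right, with sizes $\ba=(a_1,\dots,a_k)$. Let $s$ be the number of cuts, let $Y_0$ be the set of positions that are neither cuts nor in pieces, and put
\[
\Gamma=\fil(Y_0)\,\fil(I_1)\cdots\fil(I_k).
\]
Let $w$ be the word with indeterminate weights $x_1,\dots,x_k$ in which letter $i$ is negative exactly when $I_i$ is a block consisting of a descending run. Since $k\leq1/\gamma$, only finitely many such words occur. Put $p=\sum x_i$. Constants implied by $O(\cdot)$ below depend only on $n$.

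\emph{An upper bound for $S$.} Let $d=\lfloor8\delta L\rfloor$, and assume that $\delta$ is small enough that $d\leq M/2$. In a linear extension of $S$ with descent set $D$, the elements lying in no piece are contained in some $d$ copies of $P$ and $d$ copies of $B$. For large $L$, there are $e^{O(\delta\log(1/\delta)L)}$ ways to choose these copies, the element at each cut, and the set of elements in $Y_0$.

Forget the relations within the chosen copies. The elements in the pieces then form $(N+M-d)P+(M-d)B+A_v$, where $v=(n+4)d-s-|Y_0|$. Recording the piece of each element gives an order-preserving map with fiber sizes $\ba$, which satisfies the condition for a $w$-partition on every block that is a run. Given the earlier choices, each map comes from at most $\Gamma$ linear extensions.

Fix the block of every element and apply Lemma~\ref{lem:ties} in each mixed block, taking as clusters its intersections with the copies and the isolated points. Up to a factor $e^{O(\delta L)}$, we need only count maps with no ties in mixed blocks, and these are $w$-partitions. Therefore
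\begin{equation}\label{equ:upper}
\beta_S(D)\leq e^{O(\delta\log(1/\delta)L)}\,\Gamma\,[x^{\ba}]\,K_P(w)^{N+M-d}K_B(w)^{M-d}p^v.
\end{equation}

\emph{A lower bound for $T$.} Reserve $s$ isolated points for the cuts. Give those at peaks the largest labels in $T$, and those at valleys the smallest. Then every comparison involving a cut agrees with $D$. Reserve $|Y_0|$ further isolated points for $Y_0$. What remains is $NQ+A_{v'}$, where $v'=v+(n+4)(M-d)$.

Take a $w$-partition of this poset with fiber sizes $\ba$ and no ties in mixed blocks. Its fibers in mixed blocks are antichains, and its other fibers are linearly extended by sorting. So it yields $\Gamma$ linear extensions of $T$ with descent set $D$. By Lemma~\ref{lem:ties} again,
\begin{equation}\label{equ:lower}
\beta_T(D)\geq e^{-O(\delta L)}\,\Gamma\,[x^{\ba}]\,K_Q(w)^Np^{v'}.
\end{equation}

\emph{Comparison.} Apply Lemma~\ref{lem:polynomials} to $K_P(w)$ and $K_Q(w)$ with $\kappa=1$. Apply it again to $f=g=K_B(w)$, with $\kappa=1/4$ and with $0$ in place of $N$. Together with \eqref{equ:upper} and \eqref{equ:lower}, this gives
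\[
\beta_S(D)\leq e^{O(\delta\log(1/\delta)L)}\,4^{-M/2}\,\beta_T(D)
\]
for large $N$, uniformly in $D$. Since $L\leq(n/\eps+n+4)M$, a small enough $\delta$ makes the factor on the right at most $1$.
\end{proof}

\section{Catalysts}\label{sec:catalyst}

For the differences produced by Theorem~\ref{thm:universal}, a strict inequality lets us remove the error term. Call $f\in\QSym_n$ \emph{uniformly positive} if its infimum over normalized signed words is positive.

\begin{theorem}\label{thm:catalyst}
Let $(C,C')$ be a frame and let $U=C\oplus A_n\oplus C'$. If $f\in\QSym_n$ is uniformly positive, then $K_U^N\,\Phi(f)$ is $F$-positive for all sufficiently large $N$.
\end{theorem}

Without the frame, this is a theorem of P\'olya type that follows from Theorem~\ref{thm:GO} by a standard argument; see \cite{DeSc26a} for related results on symmetric functions.

\begin{lemma}\label{lem:polya}
If $f\in\QSym_n$ is uniformly positive, then $fF_1^N$ is $F$-positive for all sufficiently large $N$.
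\end{lemma}

\begin{proof}
We use the Krivine--Kadison--Dubois theorem \cite[Thm.~5.4.4]{Mar08}. Let $\Sigma$ be a subsemiring of a commutative $\R$-algebra, containing $\R_{\geq0}$, such that every element lies in $\Sigma$ after a suitable constant is added. The theorem says that an element lies in $\Sigma$ if it is positive under every real homomorphism that is nonnegative on $\Sigma$.

Take $\Sigma$ to be the image of the $F$-positive cone in $\QSym/(F_1-1)$. The hypothesis holds because $F_1^m-F_{D,m}$ is $F$-positive. By Theorem~\ref{thm:GO}, $f$ is congruent to an $F$-positive function. Multiply $f$ and the homogeneous parts of that function by powers of $F_1$ to bring them all to one degree. The difference is then a homogeneous multiple of $F_1-1$, and so is zero.
\end{proof}

Lemma~\ref{lem:polya} does not apply to $\Phi(f)$, which vanishes on some signed words. Our plan is to show that, whatever the descent set, the middle of a typical copy of $U$ is shared with many other copies. Their antichains then supply the power of $F_1$. The next lemma says that copies are spread out wherever the descent set allows it.

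\begin{lemma}\label{lem:spread}
Let $U$ be a labeled poset with $\ell$ elements, let $\delta$ be small in terms of $\ell$, and let $\gamma$ be as in Lemma~\ref{lem:pieces}. Fix an integer $\nu\geq1/(\delta\gamma)$, and let $N=\nu M$ with $M$ large. Divide the copies in $NU$ into $\nu$ \emph{classes} of $M$ copies, and label $NU$ so that each class receives an interval of labels.

Let $\pi$ be uniformly random among the linear extensions with a given descent set $D$. Then the expected number of copies having two elements in one piece of a mixed block is $O(\sqrt\delta\,N)$, with a constant depending only on $\ell$.
\end{lemma}

\begin{proof}
Put $L=\ell N$. There are at most $2/\gamma$ cuts, so the classes having an element at a cut contain at most $2\delta N$ copies. We may ignore these copies.

Fix a mixed block, and let $I$ be the interval that it spans. Remove the classes of the elements adjacent to $I$. The other classes form at most three groups, each of which has an interval of labels. Take one group, let $S$ be the set of its elements that lie in $I$, and let $Y\subseteq I$ be their positions. The clusters of $S$ are its intersections with the copies.

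Condition on $Y$ and on the entries of $\pi$ outside $Y$. An element adjacent to $Y$ does not belong to the group, so its label compares in the same way with every label of $S$. An element outside $S$ that is related to an element of $S$ lies outside $I$. Hence the arrangement of $S$ is uniform among the fillings of $Y$ that are linear extensions of $S$. Call their number $\Lambda$. It is a sum of coefficients of $K_S$, so it does not depend on how the labels of different clusters are interleaved.

Let $t$ be the number of clusters with two elements in one piece. We claim that $\mathbb E\,t=O(\sqrt\delta\,|I|)$. Summing over the groups and the blocks will then prove the lemma. The claim is clear if $|Y|\leq\sqrt\delta\,|I|$, so assume otherwise.

Choose a set $Y'$ containing all but fewer than $\ell$ of the cuts in $Y$, such that $|Y'|$ is the size of a union $S_0$ of clusters. The positions of $Y'$ and the cuts outside $Y$ divide $Y\setminus Y'$ into parts $Y_1,\dots,Y_k$. Each part meets at most $\ell$ pieces, so $|Y_i|\leq\eta|Y\setminus Y'|$ with $\eta=9\ell\sqrt\delta$. Put $\Gamma=\prod_i\fil(Y_i)/|Y_i|!$.

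To bound $\Lambda$ from below, give $S_0$ the largest labels and place it on $Y'$ in the order of a linear extension. Since $Y'$ consists of peaks, all comparisons there agree with $D$. Any order-preserving assignment of $S\setminus S_0$ to the parts, with the right sizes and no ties, can be completed by arbitrary fillings of the parts. So Lemma~\ref{lem:ties} gives
\[
\Lambda\geq e^{-c\eta|I|}\,\Gamma\,e(S\setminus S_0)\geq e^{-c\eta|I|}\,\Gamma\,L^{-|Y'|}e(S).
\]

Now return to the original labels. There are at most $L^{|Y'|}$ choices for the entries on $Y'$. The remaining elements form a poset with at most $e(S)$ linear extensions, and their assignment to the parts has at least $t$ ties. By Lemma~\ref{lem:ties},
\[
\Lambda\cdot\mathbb E\,2^t\leq L^{|Y'|}e^{c\eta|I|}\,\Gamma\,e(S).
\]
Thus $\mathbb E\,2^t\leq L^{2|Y'|}e^{2c\eta|I|}$. As $|Y'|\leq2/\gamma$ and $|I|\geq\gamma L$, Jensen's inequality proves the claim for large $L$.
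\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:catalyst}]
By Lemma~\ref{lem:polya}, there are $\eps>0$ and $m$ such that $(f-\eps F_1^n)F_1^{n(m-1)}$ is $F$-positive. Write $f=\sum_{\sigma\in\mathfrak S_n}\hat f(\sigma)F_{\des(\sigma),n}$ for some real function $\hat f$.

Take $\delta$, $\nu$ and $N=\nu M$ as in Lemma~\ref{lem:spread}. In each copy of $U$, call the top of $C$ its \emph{left end}, the bottom of $C'$ its \emph{right end}, and the elements of $A_n$ its \emph{points}. Within each class, give the lowest labels to the copies of $C$, the next labels to the points, and the highest labels to the copies of $C'$. For a linear extension $\pi$ of $NU$, let $\pi_j\in\mathfrak S_n$ be the pattern formed by the points of copy $j$. For every $j$ and $D$,
\begin{equation}\label{equ:pattern}
[F_D]\,K_U^{N-1}\Phi(f)=\sum_{\des(\pi)=D}\hat f(\pi_j).
\end{equation}
It suffices to show that this is nonnegative for all $D$, for one value of $N$.

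Let $d=\lceil\delta\gamma M\rceil$. In each class, read the left ends in the order of $\pi$, and call every $d$th one a \emph{left post}. Define \emph{right posts} in the same way. The \emph{core} of a copy consists of two posts of its class: the first left post at or after its left end, and the last right post at or before its right end. A copy is \emph{good} if both exist, the left post precedes all of its points, and the right post follows them. It is \emph{supported} if it is good and at least $m$ good copies have the same core.

\emph{Supported copies contribute positively.} Fix $j$, and consider all $\pi$, of any descent set, in which copy $j$ is supported. Let $G$ be the set of good copies with the same core as $j$. Let $\pi'$ be $\pi$ with the points of the copies in $G$ deleted. The word $\pi'$ determines all cores, and it determines which copies outside $G$ are good. So the linear extensions with given $(G,\pi')$ are exactly those obtained by inserting the deleted points anywhere between the two posts.

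For a partial order $S$ on these points, let $T[S]$ be the chain $\pi'$ with $S$ attached above the left post and below the right post. The attaching edges are weak. Hence, when $S$ is a chain, $K_{T[S]}$ depends only on the descent set of $S$. Summing over linear extensions shows that $K_{T[S]}=\Psi(K_S)$ for a linear map $\Psi$ that preserves $F$-positivity. The sum of $(\hat f(\pi_j)-\eps)F_{\des(\pi)}$ over the linear extensions with given $(G,\pi')$ is therefore
\[
\Psi\bigl((f-\eps F_1^n)F_1^{n(|G|-1)}\bigr),
\]
which is $F$-positive.

Let $u(\pi)$ be the number of copies that are not supported. Summing \eqref{equ:pattern} over $j$, we obtain
\begin{equation}\label{equ:supported}
N\,[F_D]\,K_U^{N-1}\Phi(f)\geq\sum_{\des(\pi)=D}\Bigl(\eps\bigl(N-u(\pi)\bigr)-u(\pi)\max|\hat f|\Bigr).
\end{equation}

\emph{Most copies are supported.} Fix $D$ and its pieces. Consider a copy with the following properties:
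\begin{itemize}
\item all of its elements lie in pieces;
\item no two of them lie in one piece of a mixed block;
\item the piece containing its left end has a left post of its class at or after that end, and symmetrically on the right.
\end{itemize}
Such a copy is good. Indeed, if a point shares a piece with the left end, then that piece is a run. The run is ascending, since the point has the larger label. So the point follows every left end of its class in that piece, including the post. The right side is symmetric.

The first property fails for at most $8\delta|U|N$ copies. By Lemma~\ref{lem:spread}, the second fails for $O(\sqrt\delta\,N)$ copies on average. The third fails for fewer than $2d$ copies for each class and each piece, so for at most $2d\nu/\gamma=O(\delta N)$ copies. Finally, there are at most $\nu/(\delta\gamma)^2$ cores, so the number of good copies that are not supported is bounded independently of $M$.

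Hence the average of $u(\pi)$ over the linear extensions with descent set $D$ is $O(\sqrt\delta\,N)$, uniformly in $D$. Choose $\delta$ small and then $M$ large. The right side of \eqref{equ:supported} is then nonnegative.
\end{proof}

\section{Undecidability}\label{sec:undecidable}

\begin{theorem}\label{thm:undecidable}
Each of the following questions about a given pair of labeled posets $P$ and $Q$ is algorithmically undecidable.
\begin{enumerate}
\item Is $NP\leqF NQ$ for some $N\geq1$?
\item Is $P+R\leqF Q+R$ for some labeled poset $R$?
\item Is $P\leqev Q$?
\end{enumerate}
In \textup{(a)}, ``some'' may be replaced by ``all sufficiently large.'' In \textup{(b)} and \textup{(c)}, we may require $P$ and $Q$ to be naturally labeled, with at most four elements in each chain.
\end{theorem}

For a given $N$, the relation $NP\leqF NQ$ is a finite check. So no computable function of $|P|$ bounds the least $N$ for which it holds.

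\subsection{Encoding a tiling}

For a homogeneous polynomial $\phi\in\mathbb Q[s,t]$, define $\langle\phi\rangle\in\QSym$ by linearity, as follows. The function $\langle s^at^b\rangle$ is the enumerator of the poset in which one element is covered by $a$ elements along weak edges and by $b$ elements along strict edges.

Given a signed word, let $T_i=\sum_{j\geq i}x_j$, and associate with letter $i$ the interval $(T_{i+1},T_i)$. Summing over the letter of the least element gives
\begin{equation}\label{equ:star}
\langle\phi\rangle(w)=\sum_{i\text{ positive}}x_i\,\phi(T_i,T_{i+1})+\sum_{i\text{ negative}}x_i\,\phi(T_{i+1},T_i).
\end{equation}

A \emph{Wang tile} is a unit square with colored sides. Berger \cite{Ber66} proved that it is undecidable whether translates of a given finite set of Wang tiles can tile the plane with matching colors.

\begin{proposition}\label{pro:tiling}
From a finite set of Wang tiles one can construct a nonzero homogeneous $f\in\QSym$ with integer coefficients, such that:
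\begin{enumerate}
\item if the tiles tile the plane, then $f(x)=0$ for some infinite sequence $x$ of positive reals with sum $1$;
\item otherwise, $f$ is uniformly positive.
\end{enumerate}
\end{proposition}

\begin{proof}
Take the colors to be positive integers. For each tile, add the three variants in which the west color, the south color, or both are replaced by $0$. Number the resulting tiles $1,\dots,\tau$, and write $\mathsf n,\mathsf e,\mathsf s,\mathsf w$ for their color functions. Call a sequence of tiles $t_1,t_2,\dots$ \emph{valid} if
\[
\mathsf w(t_m)=\mathsf e(t_{m/2})\quad\text{and}\quad\mathsf s(t_m)=\mathsf n(t_{m/3})\qquad(m\geq1),
\]
where a right-hand side is read as $0$ if its index is not an integer.

A tiling of the plane gives a valid sequence: for $m=2^a3^bm'$ with $m'$ prime to $6$, use the appropriate variant of the tile at $(a,b)$. Conversely, in a valid sequence the tiles $t_{2^a3^b}$ with $a,b\geq1$ are original tiles and tile a quadrant. By compactness, the plane can then be tiled.

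Now consider sequences $a_1,a_2,\ldots$ in $[2\tau]$. Put $p_i=a_1+\dots+a_{i-1}$ and $x_i=2^{-p_i}-2^{-p_{i+1}}$, and call the resulting $x$ \emph{dyadic}. Let
\[
\phi_0(s,t)=\prod_{a=1}^{2\tau}(t-2^{-a}s)^2,
\]
so that $\langle\phi_0\rangle$ vanishes at every dyadic $x$. Given $\psi:[2\tau]\to\mathbb Z$ and $d\geq2\tau$, interpolate to find a homogeneous $\phi$ of degree $d-1$ with $(1-2^{-a})\phi(1,2^{-a})=\psi(a)$ for all $a$. Then $G_{\psi,d}=\langle\phi\rangle$ satisfies
\[
G_{\psi,d}(x)=\sum_i\psi(a_i)\,2^{-dp_i}
\]
at every dyadic $x$.

Extend the color functions to $[2\tau]$ by zero, and let $\chi$ be the indicator function of $[\tau]$. Fix $d\geq2\tau$ such that $2^d-1$ exceeds every color. Put $\kappa=2\tau+1$ and $q=2^{-d\kappa}$, and define
\[
E_0=G_{\chi,d}-\frac1{1-q},\qquad E_1=G_{\mathsf w,d}-q\,G_{\mathsf e,2d},\qquad E_2=G_{\mathsf s,d}-q^2G_{\mathsf n,3d}.
\]
Comparing digits in base $2^d$, we see that $E_0(x)=0$ exactly when $\{p_i:a_i\leq\tau\}=\{0,\kappa,2\kappa,\dots\}$. In that case, let $t_m$ be the $a_i$ with $p_i=(m-1)\kappa$. Then
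\[
qE_1(x)=\sum_m\bigl(\mathsf w(t_m)q^m-\mathsf e(t_m)q^{2m}\bigr),\qquad
qE_2(x)=\sum_m\bigl(\mathsf s(t_m)q^m-\mathsf n(t_m)q^{3m}\bigr).
\]
Comparing digits again, both vanish exactly when $(t_m)$ is valid. Every sequence of tiles occurs in this way, from $t_1,\kappa-t_1,t_2,\kappa-t_2,\dots$. So $E_0$, $E_1$ and $E_2$ have a common dyadic zero if and only if the plane can be tiled.

Obtain $f$ from $\langle\phi_0\rangle+E_0^2+E_1^2+E_2^2$ by homogenizing with powers of $F_1$ and clearing denominators. It is positive at a one-letter word, so it is nonzero, and (a) holds.

For (b), all four terms are nonnegative on signed words. Suppose that $f(w_j)\to0$ for some normalized words $w_j$. Pass to a subsequence along which the sets $\{T_i\}$ converge in the Hausdorff metric to a closed set $Z\subseteq[0,1]$. By a diagonal argument, we may also assume that the letters approximating each component of $[0,1]\setminus Z$ eventually have constant sign.

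For all but countably many $u\in[0,1]$, the interval of $w_j$ containing $u$ converges to the component containing $u$ if $u\notin Z$, and shrinks to $u$ if $u\in Z$. By dominated convergence, $\langle\phi\rangle(w_j)$ tends to the sum \eqref{equ:star} taken over the components, plus $\int_Z\phi(u,u)\,du$.

For $\phi=\phi_0$ this limit is zero. Since $\phi_0(u,u)>0$ for $u>0$, the set $Z$ has measure zero. Moreover, every component is positive and has the form $(2^{-a}s,s)$ with $a\in[2\tau]$. Only finitely many such components meet any interval $[\eps,1]$, so they abut one another and come from a dyadic $x$. Then $E_i(x)=\lim E_i(w_j)=0$ for each $i$, and the plane can be tiled.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undecidable}\textup{(a)} and \textup{(b)}]
Given a set of tiles, construct $f$ by Proposition~\ref{pro:tiling}. Then construct $P$, $Q$ and a frame by Theorem~\ref{thm:universal}, and let $U$ be as in Theorem~\ref{thm:catalyst}. We use the pair $P+U$, $Q+U$ for (a), and the pair $P$, $Q$ for (b). Note that
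\begin{equation}\label{equ:powers}
K_{Q+U}^N-K_{P+U}^N=K_U^N\,\Phi(f)\sum_{i=0}^{N-1}K_P^iK_Q^{N-1-i}.
\end{equation}

If the plane cannot be tiled, then $K_U^N\Phi(f)$ is $F$-positive for large $N$, by Theorem~\ref{thm:catalyst}. So $P+NU\leqF Q+NU$ and $N(P+U)\leqF N(Q+U)$ for all large $N$.

Suppose the plane can be tiled. A nonzero $F$-positive function is positive at the sequence $x$ of Proposition~\ref{pro:tiling}(a), so no nonzero multiple of $f$ is $F$-positive. By Proposition~\ref{pro:frame}(c), neither $K_R\,\Phi(f)$ nor \eqref{equ:powers} is ever $F$-positive.
\end{proof}

\subsection{Encoding a Diophantine equation}

For the last part we adapt the penalty method of \cite{HaNo11,ABDR23}, using odd power sums so that signs play no role.

\begin{proof}[Proof of Theorem~\ref{thm:undecidable}\textup{(c)}]
Every integer has the form $a^2+b^2-c^2$ with $a,b,c\geq1$. So, by the negative solution of Hilbert's tenth problem \cite{Mat93}, it is undecidable whether an integer polynomial $\Delta$ in $r$ variables vanishes at a tuple of positive squares. Let $d\geq1$ be the degree of $\Delta$, and let $\|\Delta\|$ be the sum of the absolute values of its coefficients.

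For odd $k$, equation \eqref{equ:star} shows that $\langle(s-t)^{k-1}\rangle$ evaluates to $\sum x_i^k$ on every signed word. For a normalized word, put $\xi=\sum x_i^3\in(0,1]$ and $V=\sum x_i^5-\xi^2$. These are the mean and the variance of $x_i^2$ when $i$ is chosen with probability $x_i$.

Suppose that $V\leq\eta^3\xi^2$, where $0<\eta\leq1/2$. By Chebyshev's inequality, the letters with $|x_i^2-\xi|\leq\eta\xi$ have total weight at least $1-\eta$. Their number $k$ therefore satisfies
\[
(1-\eta)^2/(1+\eta)\leq k^2\xi\leq1/(1-\eta),
\]
and so $|k^2\xi-1|\leq3\eta$.

For normalized words $w_1,\dots,w_r$, put $\Xi=\xi_1\cdots\xi_r$ and $\eta=\Xi^d/(24d\|\Delta\|)$, and define
\[
G=V_1+\dots+V_r+\eta^3\,\Xi^2\bigl(2\Delta(\xi_1^{-1},\dots,\xi_r^{-1})^2-1\bigr).
\]
This is a polynomial in the $\xi_j$ and $V_j$. If $\Delta(k_1^2,\dots,k_r^2)=0$, then $G<0$ when each $w_j$ has $k_j$ letters of equal weight.

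Suppose instead that $\Delta$ has no such zero. If some $V_j$ exceeds $\eta^3\xi_j^2$, then $G>0$. Otherwise there are positive integers $k_j$ with $|k_j^2\xi_j-1|\leq3\eta$. Then $\Delta(\xi_1^{-1},\dots,\xi_r^{-1})$ is within $6d\eta\|\Delta\|\Xi^{-d}=1/4$ of the nonzero integer $\Delta(k_1^2,\dots,k_r^2)$, and again $G>0$.

It remains to pass to a single word. Homogenize $G$ in each word and clear denominators, so that $G\in\QSym_n^{\otimes r}$ for some $n\geq1$. Let $W$ be a naturally labeled chain with $n+1$ elements. Define a linear map $\Theta$ by sending $K_{S_1}\otimes\dots\otimes K_{S_r}$ to the enumerator of the ordinal sum of $W,S_1,W,\dots,S_r,W$, with all connecting edges strict.

Fixing the values on the copies of $W$ shows, as in Proposition~\ref{pro:frame}, that $\Theta(G)(w)$ is a nonnegative combination of values of $G$ on tuples of subwords. Conversely, concatenate $w_1,\dots,w_r$, with a positive letter of weight $y$ before, between and after them. Each of these $r+1$ letters can receive elements from only one summand. So the top power of $y$ arises when each receives a whole copy of $W$, and its coefficient in $\Theta(G)$ is $G(w_1,\dots,w_r)$.

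Thus $\Theta(G)$ is nonnegative on all signed words if and only if $\Delta$ has no zero in positive squares. Apply Theorem~\ref{thm:universal} and Proposition~\ref{pro:frame}(b) to $\Theta(G)$.
\end{proof}

\section{Open problems}\label{sec:open}

We close with four questions that our methods leave unanswered.

\begin{enumerate}
\renewcommand{\theenumi}{\arabic{enumi}}

\item The posets of Theorem~\ref{thm:universal} are very wide. Do the questions of Theorem~\ref{thm:undecidable} remain undecidable for posets of bounded width, or for skew shapes? For skew shapes, one can also ask them with Schur-positivity in place of $F$-positivity.

\item Our catalyst depends on the frame. Is it decidable whether $P+A_N\leqF Q+A_N$ for some $N$?

\item How small can the error term in Theorem~\ref{thm:asymptotic} be made? Lemma~\ref{lem:polynomials} loses only a polynomial factor, which suggests asking whether $M=O(\log N)$ is enough.

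\item Suppose that $P\leqev Q$ and $\eps>0$. Must there be a labeled poset $R$ such that $K_R\bigl((1+\eps)K_Q-K_P\bigr)$ is $F$-positive?
\end{enumerate}

\end{document}
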